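\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\qsim}{\sim_{\mathbb{Q}}}

\title{Cylinders in rational surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over $\mathbb{C}$. The surfaces $S$, $X$ and $W$ are always projective.}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Cheltsov's theorem on the absence of polar cylinders in rational surfaces.
The known results on del Pezzo surfaces of degree at most three are not used, and come out as special cases.
\end{abstract}

\maketitle

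\section{Introduction}
\label{section:intro}

Fix a smooth rational surface $S$ and an ample $\mathbb{Q}$-divisor $A$ on it.

\begin{definition}
A Zariski open subset $U\subset S$ is a \emph{cylinder} if it is isomorphic to $\mathbb{C}^1\times Z$, where $Z$ is an affine curve.
It is \emph{$A$-polar} if $S\setminus U$ is the support of an effective $\mathbb{Q}$-divisor $D\qsim A$.
\end{definition}

Polar cylinders detect additive group actions on affine cones \cite{KPZ11,KPZ13}.
A smooth del Pezzo surface of degree $d\leqslant 3$ has no anticanonical polar cylinder.
This is due to Kishimoto, Prokhorov and Zaidenberg for $d\leqslant 2$ (see \cite{KPZ14}),
and to Cheltsov, Park and Won for $d=3$ (see \cite{CPW16}).
We refer to \cite{CPPZ} for a survey.

For other polarizations one uses two invariants.
The \emph{Fujita invariant} of $A$ is the positive rational number
$$
\mu_A=\inf\big\{\lambda\in\mathbb{Q}_{>0}\ \big|\ K_S+\lambda A\ \text{is pseudo-effective}\big\}.
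$$
The \emph{Fujita rank} $r_A$ is the dimension of the smallest extremal face of the Mori cone $\overline{\mathbb{NE}(S)}$ containing $K_S+\mu_AA$.
It was shown in \cite{CPW17} that a smooth del Pezzo surface $S$ has no $A$-polar cylinder when $r_A+K_S^2\leqslant 3$.
Ciliberto asked whether this remains true for blow ups of $\mathbb{P}^2$ at any number of points in general position.
Cheltsov settled the question by proving

\begin{theorem}[{\cite{Ch21}}]
\label{theorem:main}
Let $A$ be an ample $\mathbb{Q}$-divisor on a smooth rational surface $S$. Assume that
\begin{equation}
\label{equation:star}\tag{$\bigstar$}
C^2\geqslant -1\ \text{for every smooth rational curve}\ C\subset S.
\end{equation}
If $r_A+K_S^2\leqslant 3$, then there is no $A$-polar cylinder in $S$.
\end{theorem}

The proof in \cite{Ch21} contracts $S$ to a del Pezzo surface of degree $1$, $2$ or $3$, and treats the three degrees one after another.
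It relies on the absence of anticanonical polar cylinders, on bounds for the coefficients of anticanonical $\mathbb{Q}$-divisors,
and above all on \cite[Theorem~1.12]{CPW16}, which describes those divisors that are not log canonical.
For cubic surfaces, the last result is obtained by going through the types of tangent hyperplane sections.
The hardest types need either iterated Geiser involutions or inductive local inequalities (see \cite{Ch14}).

In this paper we prove Theorem~\ref{theorem:main} using textbook facts only. There are two simplifications.
First, we obtain the part of \cite[Theorem~1.12]{CPW16} that we need by one computation for all three degrees (Lemma~\ref{lemma:tiger}).
The point is to detect the failure of log canonicity by a weighted multiplicity,
and to intersect with the anticanonical curve for which this multiplicity is largest. This curve need not be the tangent section.
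Second, we replace the three main lemmas of \cite{Ch21} by one extremal argument (Lemma~\ref{lemma:polytope}).
In a counterexample of least degree, the polytope of effective anticanonical divisors supported on the boundary of the cylinder turns out to be a single anticanonical curve.
Such a curve has too few components to generate the Picard group.

\begin{remark}
Several ingredients are borrowed.
Lemma~\ref{lemma:Varchenko} goes back to Varchenko \cite{Va} (see also \cite[Chapter~6]{KSC} and \cite{Ka}).
Lemma~\ref{lemma:cylinder} is the usual obstruction to cylinders from \cite{KPZ11,CPW16,Ch21}, stated here for divisors that may have negative coefficients.
The last step in the proof of Lemma~\ref{lemma:tiger} is a weighted form of \cite[Theorem~13]{Ch14}.
Subtracting an anticanonical curve is the convexity trick of \cite{CPW16},
and lowering the degree when a coefficient vanishes is an idea from \cite[\S3]{Ch21}.
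The reduction in Section~\ref{section:proof} is standard and follows \cite[\S4]{Ch21}.
All of these are proved below in the form we need.
\end{remark}

The paper is organized as follows.
Section~\ref{section:preliminaries} collects four elementary lemmas.
Section~\ref{section:two-lemmas} contains the two main ones,
and Section~\ref{section:proof} deduces Theorem~\ref{theorem:main}.

\section{Preliminaries}
\label{section:preliminaries}

Let $X$ be a smooth surface, let $P\in X$, and let $D$ be a $\mathbb{Q}$-divisor on $X$.
The \emph{log pull back} of $D$ by a birational morphism $f\colon W\to X$ is the divisor $D_W$ defined by $K_W+D_W=f^*(K_X+D)$ and $f_*D_W=D$.
The pair $(X,D)$ is not log canonical at $P$ if, for some $f$, a curve whose image contains $P$ has coefficient greater than $1$ in $D_W$.

Choose analytic coordinates $x,y$ at $P$ and a rational number $s\geqslant 1$. The \emph{weighted multiplicity}
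$$
v_s\Big(\sum c_{ij}x^iy^j\Big)=\min\big\{i+sj\ \big|\ c_{ij}\ne 0\big\}
$$
extends to $\mathbb{Q}$-divisors by linearity.
Write $s=q/p$ in lowest terms.
The exceptional curve of the blow up with weights $(p,q)$ has coefficient $1+p(v_s(D)-1-s)$ in the log pull back of $D$.
This coefficient exceeds $1$ exactly when $v_s(D)>1+s$.

If $C$ is a smooth curve through $P$, then its equation contains the monomial $x$ or the monomial $y$.
Hence $v_s(C)=1$ unless $C$ is tangent to $\{y=0\}$, and in any case
\begin{equation}
\label{equation:smooth}
v_s(C)\ \text{is either $s$ or a positive integer smaller than $s$.}
\end{equation}

\begin{lemma}
\label{lemma:Bezout}
If $B$ and $B'$ are effective $\mathbb{Q}$-divisors on $X$ without common components, then $B\cdot B'\geqslant v_s(B)v_s(B')/s$.
\end{lemma}

\begin{proof}
Substitute $x=\xi^p$ and $y=\eta^q$.
The pull backs of $B$ and $B'$ have multiplicities $pv_s(B)$ and $pv_s(B')$ at the origin,
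and their local intersection number is $pq(B\cdot B')_P$.
\end{proof}

\begin{lemma}
\label{lemma:Varchenko}
If $D$ is effective and $(X,D)$ is not log canonical at $P$, then $v_s(D)>1+s$ for some choice of $x$, $y$ and $s$.
\end{lemma}

\begin{proof}
Some chain of blow ups of infinitely near points, starting at $P$, ends with an exceptional curve of coefficient greater than $1$.
We use induction on its length.
Put $m=\mathrm{mult}_P(D)$.
Then $m>1$, since otherwise no exceptional curve in the chain has positive coefficient.
If $m>2$, as happens for a chain of length one, take $s=1$.

Let $m\leqslant 2$, and blow up $P$.
The log pull back $D'=\widetilde{D}+(m-1)E$ is effective, where $E$ is the exceptional curve and $\widetilde{D}$ is the proper transform of $D$.
By induction, $v_s(D')>1+s$ for a weighted multiplicity $v_s$ at a point $Q\in E$.
Put $c=v_s(E)$ and $u=v_s(\widetilde{D})/s$.
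If $1<c<s$, then $c\geqslant 2$ by \eqref{equation:smooth}, and $cu\leqslant\widetilde{D}\cdot E=m\leqslant 2$ by Lemma~\ref{lemma:Bezout}, so that $u\leqslant 1$.
As $v_c(E)=c$ and $v_c(\widetilde{D})\geqslant cu$, we get
$$
v_c(D')\geqslant v_s(D')-(s-c)u>1+c,
$$
and we replace $s$ by $c$.
So we may assume that $c\in\{1,s\}$.

Now an equation of $E$ can replace a coordinate of weight $c$ without changing $v_s$.
The other axis is the proper transform of a smooth germ $\{w=0\}$ at $P$.
If $z,w$ are coordinates at $P$, then the coordinates at $Q$ are $z$ and $w/z$ up to units.
So $v_s$ is proportional to a weighted multiplicity in $z,w$.
The latter defines the same exceptional curve, whose coefficient exceeds $1$.
\end{proof}

The remaining two lemmas are global.

\begin{lemma}
\label{lemma:big}
If $X$ is rational, satisfies \eqref{equation:star}, and $-K_X$ is big, then $-K_X$ is ample.
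\end{lemma}

\begin{proof}
Let $C$ be an irreducible curve. If $C^2\geqslant 0$, then $C$ is nef, so $-K_X\cdot C>0$.
If $C^2<0$, then $C$ is not big, so $|K_X+C|$ is empty.
Since $h^0(K_X+C)\geqslant p_a(C)$ by Riemann--Roch, the curve $C$ is smooth and rational, and \eqref{equation:star} gives $-K_X\cdot C=1$.
Thus $-K_X$ is nef and big, so $K_X^2>0$ and the Nakai--Moishezon criterion applies.
\end{proof}

Let $C_1,\ldots,C_n$ be distinct irreducible curves on a smooth rational surface $S$, and put $U=S\setminus(C_1\cup\cdots\cup C_n)$.
For a $\mathbb{Q}$-divisor $\Delta$ on $S$, we write $\Delta|_U\leqslant 0$ if no curve meeting $U$ has positive coefficient in $\Delta$.

\begin{lemma}
\label{lemma:cylinder}
Suppose that $U$ is a cylinder. Then $C_1,\ldots,C_n$ generate $\Pic(S)$.
Moreover, there are a birational morphism $W\to S$ and an irreducible curve $\Gamma\subset W$ with the following property:
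if $\Delta\qsim -K_S$ and $\Delta|_U\leqslant 0$, then the coefficient of $\Gamma$ in $\Delta_W$ is at least $2$.
\end{lemma}

\begin{proof}
Write $U\cong\mathbb{C}^1\times Z$. Since $S$ is rational, $Z$ is an open subset of $\mathbb{C}^1$.
So $\Pic(U)=0$, which gives the first assertion.
Let $W$ be a smooth completion of $U$ that dominates both $S$ and $\mathbb{P}^1\times\mathbb{P}^1$,
and let $\Gamma$ be the proper transform of $\{\infty\}\times\mathbb{P}^1$.
The closure $F\subset W$ of a general curve $\mathbb{C}^1\times\{z\}$ is a fiber of a $\mathbb{P}^1$-fibration.
It is nef, $\Gamma\cdot F=1$, and $F$ misses the other components of $W\setminus U$.
Hence the coefficient of $\Gamma$ in $\Delta_W$ is at least $\Delta_W\cdot F=-K_W\cdot F=2$.
\end{proof}

\section{Two main lemmas}
\label{section:two-lemmas}

Let $X$ be a smooth del Pezzo surface of degree $d=K_X^2\leqslant 3$. For a divisor $B$ on $X$, put $\deg B=-K_X\cdot B$.
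\emph{Lines} and \emph{conics} are smooth rational curves of degree $1$ and $2$. Their self-intersections are $-1$ and $0$, respectively.
We recall some classical facts (see \cite[Chapters~8 and~9]{Do}).
One has $h^0(-K_X)=d+1$, and $X$ is a cubic surface if $d=3$.
Every curve in $|-K_X|$ is reduced.
A reducible one consists of two lines with intersection number $2$ (if $d=2$),
of a line and a conic with intersection number $2$ (if $d=3$),
or of three lines with pairwise intersection numbers $1$ (if $d=3$).

\begin{remark}
\label{remark:unique}
At most one curve in $|-K_X|$ is singular at a given point.
For $d=3$, it is the tangent section.
For $d\leqslant 2$, two distinct curves in $|-K_X|$ have no common component, and their intersection number is less than $4$.
\end{remark}

\begin{lemma}[{cf.\ \cite[Theorem~1.12]{CPW16}}]
\label{lemma:tiger}
Let $D\qsim -K_X$ be an effective $\mathbb{Q}$-divisor such that $(X,D)$ is not log canonical.
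Then $\Supp(D)$ contains a curve $T\in|-K_X|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:Varchenko}, we have $v(D)>1+s$ for a weighted multiplicity $v=v_s$ at some point $P$.
Choose $T\in|-K_X|$ with $\tau=v(T)$ as large as possible.
Since $h^0(-K_X)=d+1$, some anticanonical curve has a local equation without the monomials $1,x,\ldots,x^{d-1}$.
So $\tau\geqslant\min\{s,d\}$. It follows that
\begin{equation}
\label{equation:tau}
d-1\leqslant\tau\qquad\text{and}\qquad sd\leqslant(1+s)\tau.
\end{equation}
Indeed, the first inequality is clear for $d\leqslant 2$, and for $d=3$ the tangent section gives $\tau\geqslant 2$.
The second is clear if $\tau\geqslant d$, and follows from the first if $\tau\geqslant s$.

Suppose that a component $R$ of $T$ is not contained in $\Supp(D)$.
Write $D=B+\Omega$, where $B$ is supported on $T$, and $\Omega$ has no common component with $T$.
Since $B\cdot R\leqslant D\cdot R=\deg R$, one of the following holds:
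\begin{itemize}
\item[(i)] $T=R$ and $B=0$;
\item[(ii)] $T=C+R$, where $R$ is a line, and $B=aC$ with $a\leqslant\frac{1}{2}$;
\item[(iii)] $T=C+R$, where $R$ is a conic, and $B=aC$ with $a\leqslant 1$;
\item[(iv)] $T=C+C'+R$ is a sum of three lines, and $B=aC+bC'$ with $a+b\leqslant 1$.
\end{itemize}
In every case $\beta=\deg B\leqslant 1$. Lemma~\ref{lemma:Bezout} and \eqref{equation:tau} give
$$
\tau v(\Omega)\leqslant s\,\Omega\cdot T=s(d-\beta)=(1-\beta)sd+\beta s(d-1)\leqslant(1+s-\beta)\tau.
$$
As $v(D)>1+s$, we get $v(B)>\deg B$.
This excludes (i). After swapping $C$ and $C'$ in (iv) if necessary, it also shows that
$$
c=v(C)>\deg C.
$$
In (iv), the lines $C$ and $C'$ are not tangent, so $v(C')\leqslant 1$.
In (ii) and (iii), put $b=0$.

We have $\Omega\cdot C=1+a-b$ if $C$ is a line, and $\Omega\cdot C=2$ if $C$ is a conic.
Put $u=v(\Omega)/s$. By Lemma~\ref{lemma:Bezout},
\begin{equation}
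\label{equation:upper}
cu\leqslant\Omega\cdot C\leqslant 2(1-b).
\end{equation}
By \eqref{equation:smooth}, either $c=s$, or $2\leqslant c<s$ and hence $u\leqslant 1$.
Either way, $su\leqslant cu+s-c$.
Combining this with $1+s<v(D)\leqslant ac+b+su$, we obtain
\begin{equation}
\label{equation:lower}
cu>(1-b)+c(1-a).
\end{equation}

In case (ii), this gives $cu>1+\frac{1}{2}\deg C\geqslant\Omega\cdot C$, contrary to \eqref{equation:upper}.

In cases (iii) and (iv), the curve $C$ is a line on a cubic surface, so $|T-C|$ is a pencil.
One of its members passes through $P$, so $v(T-C)\geqslant 1$ by the choice of $T$.
Lemma~\ref{lemma:Bezout} gives
$$
u\leqslant\Omega\cdot(T-C)=2(1-a).
$$
The average of \eqref{equation:upper} and $cu\leqslant 2c(1-a)$ contradicts \eqref{equation:lower}.
\end{proof}

We return to a smooth rational surface $S$ and its open subset $U=S\setminus(C_1\cup\cdots\cup C_n)$.
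In the next lemma, $X$ is not assumed to be a del Pezzo surface, and $K_X^2$ may be zero or negative.

\begin{lemma}
\label{lemma:polytope}
Suppose that $S$ satisfies \eqref{equation:star}.
Let $g\colon S\to X$ be a birational morphism to a smooth surface with $K_X^2\leqslant 3$,
and let $\Delta\qsim -K_S$ be a $\mathbb{Q}$-divisor such that
\begin{enumerate}
\item $\Delta|_U\leqslant 0$;
\item $g_*\Delta$ is effective and has the same support as $g_*(C_1+\cdots+C_n)$.
\end{enumerate}
Then $U$ is not a cylinder.
\end{lemma}

\begin{proof}
Suppose that $U$ is a cylinder.
Keeping $S$ and $U$ fixed, choose a pair $(g,\Delta)$ as in the statement with $K_X^2$ minimal. This is possible because $K_X^2\geqslant K_S^2$.
Condition \eqref{equation:star} passes from $S$ to $X$, and it forces the $g$-exceptional curves to be disjoint $(-1)$-curves.
By Lemma~\ref{lemma:cylinder}, the components of $g_*\Delta$ generate $\Pic(X)$.
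Their coefficients are positive, so $g_*\Delta\qsim -K_X$ is big.
Thus $X$ is a del Pezzo surface by Lemma~\ref{lemma:big}.

Let $\Pi$ be the set of effective $\mathbb{R}$-divisors that are numerically equivalent to $-K_X$ and supported in $\Supp(g_*\Delta)$.
It is a compact rational polytope, because $-K_X$ is ample.
Let $D$ be any vertex of $\Pi$, and let $D_S\qsim -K_S$ be its log pull back to $S$.

We claim that $D_S|_U\leqslant 0$.
If not, put $\Delta_t=(1-t)\Delta+tD_S$, and take the largest $t\in[0,1]$ with $\Delta_t|_U\leqslant 0$.
Then $t$ is rational, $t<1$, and some curve $E$ meeting $U$ has coefficient zero in $\Delta_t$ and positive coefficient in $D_S$.
This curve is $g$-exceptional, since it is none of $C_1,\ldots,C_n$.
Let $g'\colon S\to X'$ contract all $g$-exceptional curves except $E$.
As $t<1$, the pair $(g',\Delta_t)$ satisfies (1) and (2).
But $K_{X'}^2=K_X^2-1$, which contradicts minimality. This proves the claim.

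Let $\Gamma$ be the curve from Lemma~\ref{lemma:cylinder}, and fix a point $P$ of its image in $X$, the same for all vertices.
By the claim, $(X,D)$ is not log canonical at $P$.
By Lemma~\ref{lemma:tiger}, $\Supp(D)$ contains a curve $T\in|-K_X|$.
Then both divisors $D\pm\epsilon(D-T)$ lie in $\Pi$ for small $\epsilon>0$. Since $D$ is a vertex, $D=T$.

So every vertex of $\Pi$ is a curve in $|-K_X|$ that is singular at $P$.
By Remark~\ref{remark:unique}, there is only one vertex, and therefore $g_*\Delta=T$.
This is impossible: $T$ has at most three components, whereas $\Pic(X)$ has rank $10-K_X^2\geqslant 7$.
\end{proof}

\section{The proof}
\label{section:proof}

Let $S$ and $A$ be as in Theorem~\ref{theorem:main}, with $r_A+K_S^2\leqslant 3$.
The divisor $L=K_S+\mu_AA$ is pseudo-effective but not big.
Let $\Phi$ be the smallest extremal face of $\overline{\mathbb{NE}(S)}$ containing $L$, so that $\dim\Phi=r_A$.
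It contains every component of every effective $\mathbb{Q}$-divisor that is $\mathbb{Q}$-linearly equivalent to $L$.

If $L$ is not nef, then it is negative on an extremal ray, and so is $K_S$.
As $L$ is pseudo-effective, this ray is spanned by a $(-1)$-curve (see \cite[Theorems~1.24 and~1.28]{KM}).
Contract this curve and repeat; the image of $A$ stays ample.
We arrive at a birational morphism $g\colon S\to X$ to a smooth surface such that $M=K_X+\mu_Ag_*A$ is nef and
$$
L\qsim g^*M+N,
$$
where $N$ is effective and its components are exactly the $g$-exceptional curves.
Since $M$ is nef and $M-K_X$ is ample, a multiple of $M$ is base point free by \cite[Theorem~3.3]{KM}.

Suppose that $M\not\qsim 0$. Since $M$ is not big, $g^*M$ is equivalent to a positive multiple of a general fiber $F$ of a fibration $S\to\mathbb{P}^1$ that factors through $g$.
Then $K_S\cdot F=-\mu_AA\cdot F<0$, so $F\cong\mathbb{P}^1$.
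The components of the fibers of a $\mathbb{P}^1$-fibration span a hyperplane in $\Pic(S)\otimes\mathbb{R}$, and here they all lie in $\Phi$.
Thus $r_A\geqslant 9-K_S^2$, contrary to our assumption.

Hence $M\qsim 0$ and $L\qsim N$.
The $K_X^2-K_S^2$ components of $N$ have linearly independent classes, which lie in $\Phi$. Therefore
$$
K_X^2\leqslant r_A+K_S^2\leqslant 3.
$$
Now take any effective $\mathbb{Q}$-divisor $D\qsim A$, and put $U=S\setminus\Supp(D)$ and $\Delta=\mu_AD-N$.
Then $\Delta\qsim -K_S$, $\Delta|_U\leqslant 0$ and $g_*\Delta=\mu_Ag_*D$.
By Lemma~\ref{lemma:polytope}, the set $U$ is not a cylinder.
This proves Theorem~\ref{theorem:main}.\qed

\end{document}
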